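\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref, ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Flag}{\mathcal{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\red}{\mathsf{red}}

\begin{document}
\pagestyle{plain}
\title{Proper solutions and likelihood modes in factor analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

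\begin{abstract}
We study how many statistically meaningful answers a factor analysis can have.
On the \emph{Ledermann bound}, with $p=\binom{c+1}{2}$ variables and $\binom{c}{2}$ factors,
we determine exactly which numbers of \emph{proper} solutions occur on open sets of covariance
matrices. They are the integers from $0$ to the number of standard shifted staircase tableaux,
which is $1,2,12,286,33592,\ldots$ for $c=2,3,4,\ldots$. The main step shows that all complex solutions can be real and
positive semidefinite at once. We deduce that the largest possible number of modes of the Gaussian
likelihood is $p^{p/2}e^{O(p)}$ on the Ledermann bound. It is $p^{\Theta(p)}$ whenever the number of
factors is a fixed fraction of $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Factor analysis goes back to C.~Spearman's idea \cite{Spearman} that correlations among many
measurements come from a few hidden causes. With $p$ measurements and $m<p$ hidden
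\emph{factors}, one seeks to write a positive definite $p\times p$ covariance matrix as
\begin{equation}\label{eqn:model}
\Sigma=\Psi+\Gamma,\qquad \Psi \text{ diagonal},\qquad \rank\Gamma\leq m.
\end{equation}
A solution of \eqref{eqn:model} is \emph{proper} if it is real, the diagonal of $\Psi$ is positive, and
$\Gamma$ is positive semidefinite. The set $\Theta_{p,m}$ of all such pairs $(\Psi,\Gamma)$ is the
parameter space of the model. Given a positive definite sample covariance matrix $S$, one
estimates $(\Psi,\Gamma)$ by maximizing the log-likelihood
\begin{equation}\label{eqn:likelihood}
\ell_S(\Psi,\Gamma)=-\log\det(\Psi+\Gamma)-\tr\left(S(\Psi+\Gamma)^{-1}\right)
\end{equation}
over $\Theta_{p,m}$. A \emph{mode} is a strict local maximum of $\ell_S$. Since we work with $\Gamma$
rather than a loading matrix, rotations of the factors are not counted as different answers.

This paper concerns two old questions. How many modes can $\ell_S$ have? How many proper
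solutions can \eqref{eqn:model} have?

D.~Rubin--D.~Thayer \cite{RT} reported that likelihoods in factor analysis have multiple local
maxima, a finding disputed by P.~Bentler--J.~Tanaka \cite{BT}. Particular models were later examined
with computer algebra by M.~Drton--S.~Sullivant \cite{DS} and by
E.~Gross--S.~Petrovi\'c--D.~Richards--D.~Stasi \cite{GPRS}. We know of no published determination of
how fast the number of modes can grow.

The second question is governed by a parameter count of W.~Ledermann \cite{Ledermann}; see also
\cite{AR, DSS}. If $p>\binom{p-m+1}{2}$ then $\Theta_{p,m}$ has larger dimension than the space of
covariance matrices. If $p<\binom{p-m+1}{2}$ then almost every parameter is the only proper solution
for its $\Sigma$. One says the model is \emph{generically identifiable}. This was conjectured by
A.~Shapiro \cite{Shapiro} and proved by P.~Bekker--J.~ten Berge \cite{BtB}. What remains are the models
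\emph{on the Ledermann bound}:
\begin{equation}\label{eqn:ledermann}
p=\binom{c+1}{2},\qquad m=\binom{c}{2}=p-c,\qquad c\geq 2.
\end{equation}
For $c=3$, E.~B.~Wilson--J.~Worcester \cite{WW} found two solutions in 1939. The models
\eqref{eqn:ledermann} are singled out as the open cases by
N.~Sturma--M.~Kranzlm\"uller--I.~Portakal--M.~Drton \cite[Section~3]{SKPD}.

Neither question can be answered by counting complex solutions. A complex solution need not be
real, and a real one need not be semidefinite. Our main point is that on a suitable open set of
matrices, these requirements discard nothing.

\subsection{Motivating examples}\label{subsec:motivating}

\begin{example}[Three variables, one factor]\label{exa:three}
Let $c=2$ and suppose $\Sigma=[\sigma_{ij}]$ has no zero entry. The only solution of \eqref{eqn:model} has
\[\Gamma_{11}=\frac{\sigma_{12}\sigma_{13}}{\sigma_{23}},\qquad
\Gamma_{22}=\frac{\sigma_{12}\sigma_{23}}{\sigma_{13}},\qquad
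\Gamma_{33}=\frac{\sigma_{13}\sigma_{23}}{\sigma_{12}}.\]
It is always real, but $\Gamma$ is positive semidefinite only when
$\sigma_{12}\sigma_{13}\sigma_{23}>0$.
\end{example}

\begin{example}[Six variables, three factors]\label{exa:six}
Here is an integer instance of the phenomenon from \cite{WW}. Let $I$ and $J$ be the $3\times 3$
identity and all-ones matrices, and let
\[\Sigma=\begin{bmatrix} 26I+8J & 5I+10J\\ 5I+10J & 26I+8J\end{bmatrix},\qquad
\Psi=\begin{bmatrix} 25I & 0\\ 0 & I\end{bmatrix}.\]
Diagonalizing $J$ turns $\Sigma-\Psi$ into the direct sum of
$\left[\begin{smallmatrix}25&35\\35&49\end{smallmatrix}\right]$ and two copies of
$\left[\begin{smallmatrix}1&5\\5&25\end{smallmatrix}\right]$. Thus $\Sigma-\Psi$ is positive semidefinite
of rank $3$. Exchanging the two blocks of $\Psi$ gives a second proper solution. The two
solutions disagree about which variables are mostly noise.
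\end{example}

\begin{example}[No proper solution]\label{exa:none}
Suppose every off-diagonal entry of $\Sigma$ is negative. By the Perron--Frobenius theorem, the
smallest eigenvalue of $\Sigma-\Psi$ is simple for each real diagonal $\Psi$. Hence there is no proper
solution with $m\leq p-2$. Such $\Sigma$ form a nonempty open set of positive definite matrices.
\end{example}

\subsection{Shifted tableaux count proper solutions}
Let $g_c$ be the number of standard shifted tableaux of the staircase shape $(c,c-1,\ldots,1)$.
For instance, $g_3=2$ counts
\ytableausetup{boxsize=1.2em,aligntableaux=center}
\begin{equation}\label{eqn:twotableaux}
\begin{ytableau} 1&2&3\\ \none&4&5\\ \none&\none&6\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau} 1&2&4\\ \none&3&5\\ \none&\none&6\end{ytableau}\ .
\end{equation}
By R.~M.~Thrall's formula \cite{Thrall},
\begin{equation}\label{eqn:thrall}
g_c=\binom{c+1}{2}!\ \prod_{i=0}^{c-1}\frac{i!}{(2i+1)!}.
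\end{equation}
The first values, for $(p,m)$ as in \eqref{eqn:ledermann}, are:
\[\begin{array}{c|cccccc}
(p,m)&(3,1)&(6,3)&(10,6)&(15,10)&(21,15)&(28,21)\\ \hline
g_c&1&2&12&286&33592&23178480
\end{array}\]

\begin{theorem}[Proper solutions]\label{thm:proper}
Let $(p,m)$ be as in \eqref{eqn:ledermann}.
\begin{itemize}
\item[(I)] For each integer $0\leq k\leq g_c$, there is a nonempty open set of positive definite
matrices having exactly $k$ proper solutions.
\item[(II)] The matrices with more than $g_c$ solutions, proper or not, lie in a proper algebraic subset.
\end{itemize}
\end{theorem}

The preimage in $\Theta_{p,m}$ of the open set for $k=g_c$ is open and nonempty. Together with
Example~\ref{exa:three}, this gives:

\begin{corollary}\label{cor:identifiable}
The only generically identifiable model on the Ledermann bound is $(p,m)=(3,1)$.
\end{corollary}

Now let $N(p,m)$ be the supremum, over all positive definite $S$, of the number of modes of $\ell_S$.

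\begin{theorem}[Modes]\label{thm:modes}
Let $1\leq m<p$ and $q=\min(m,p-m)$. Let $c$ be the largest integer with $\binom{c}{2}\leq m$.
\begin{itemize}
\item[(I)] $N(p,m)\leq (4q+4)^p(4p)^q$.
\item[(II)] If $(p,m)$ is on the Ledermann bound, or if $p\geq m+3c$, then $\ell_S$ has at least $g_c$
modes for all $S$ in a nonempty open set.
\item[(III)] On the Ledermann bound, $N(p,m)=p^{p/2}e^{O(p)}$. For each fixed $0<\alpha<1$, we have
$N(p,\lfloor\alpha p\rfloor)=p^{\Theta(p)}$.
\end{itemize}
\end{theorem}

We build solutions one box of a tableau at a time. This strategy is borrowed from real Schubert
calculus, where it was developed by F.~Sottile \cite{Sottile:special, Sottile:unreal} and by
A.~Eremenko--A.~Gabrielov \cite{EG}. The numbers $g_c$ also occur in \cite{Sottile:unreal}, as counts
of real points in orthogonal Grassmannians. Those works concern different intersection problems and
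have no semidefiniteness constraint. The new ingredient here is a way to border a matrix so that
every solution remains semidefinite while it branches.

\subsection{Summary of results; organization}
Section~\ref{sec:flagged} refines the corank of a symmetric matrix to a strict partition, using a list
of linear forms. It also gives moves that add a box to this partition (Lemma~\ref{lemma:growth}).

Section~\ref{sec:positive} proves the positivity theorem behind all our lower bounds
(Theorem~\ref{thm:positive}). The key fact is that a single new diagonal entry can perform each of the
moves in turn (Proposition~\ref{prop:border}).

In Section~\ref{sec:proper} we bound the number of complex solutions by a routine Schubert calculus
computation (Proposition~\ref{prop:upper}) and prove Theorem~\ref{thm:proper}.
Section~\ref{sec:modes} proves Theorem~\ref{thm:modes}. Section~\ref{sec:concluding} lists what our
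results leave open.

\section{Flagged matrices}\label{sec:flagged}

\subsection{Notation and preliminaries}
We identify a column vector $\phi\in\R^n$ with the linear form $x\mapsto\phi^tx$. Open sets of real
matrices are open in the Euclidean topology.

A \emph{strict partition} $\lambda$ is a finite set of positive integers, its \emph{parts}. Their sum is
$|\lambda|$. Call $r\geq 0$ \emph{addable} for $\lambda$ if $r\in\lambda\cup\{0\}$ and
$r+1\notin\lambda$. In that case, set
\[\lambda^{+r}=(\lambda\smallsetminus\{r\})\cup\{r+1\}.\]
This adds a box on the $r$th diagonal of the shifted diagram of $\lambda$. The number $g_\lambda$ of
standard shifted tableaux of shape $\lambda$ is determined by $g_{\{1\}}=1$ and
\begin{equation}\label{eqn:recursion}
g_\mu=\sum_{(\lambda,r)\,:\,\lambda^{+r}=\mu}g_\lambda .
\end{equation}
In this sum, $r$ determines $\lambda$. We write $\delta_c=\{1,2,\ldots,c\}$, so $g_c=g_{\delta_c}$.

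The following standard fact combines definable choice with $C^1$ cell decomposition
\cite[Chapters~6 and~7]{vdD}.

\begin{lemma}\label{lemma:choice}
Let $B\subseteq\R^a$ be an open ball and let $Z\subseteq B\times\R^b$ be semialgebraic. Suppose every
fiber of $Z\to B$ has at least $g$ points. Then there are a nonempty open $U\subseteq B$ and $C^1$ maps
$d^1,\ldots,d^g\colon U\to\R^b$ whose graphs are pairwise disjoint subsets of $Z$.
\end{lemma}

\subsection{Main definitions}

\begin{definition}
A \emph{flagged matrix} of size $n$ is a pair $D=(A,\phi)$, where $A$ is a real symmetric $n\times n$
matrix and $\phi=(\phi_1,\ldots,\phi_{n+1})$ is any list of $n+1$ linear forms on $\R^n$. Let
$\Flag_n$ be the vector space of these pairs.
\end{definition}

\begin{definition}\label{def:point}
Given $D=(A,\phi)\in\Flag_n$ and $d\in\R^n$, let $X=A+\diag(d)$ and
\[K_j=\{v\in\ker X:\phi_1(v)=\cdots=\phi_{j-1}(v)=0\}\qquad(1\leq j\leq n+2).\]
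Let $\lambda$ be a strict partition with parts at most $n+1$. We call $d$ a \emph{$\lambda$-point} of
$D$ if
\begin{itemize}
\item[(P1)] $X$ is positive semidefinite, and
\item[(P2)] $\dim K_j=\#\{i\in\lambda:i\geq j\}$ for $1\leq j\leq n+2$.
\end{itemize}
\end{definition}

These conditions are semialgebraic. At a $\lambda$-point, the corank of $X$ is the number of parts of
$\lambda$. Call $(A,\phi)$ and $(A,\chi)$ \emph{equivalent} if each $\chi_j$ is a nonzero multiple of
$\phi_j$ plus a linear combination of $\phi_1,\ldots,\phi_{j-1}$. Equivalent flagged matrices give the
same spaces $K_j$, so they have the same $\lambda$-points.

\begin{example}
Let $A=\left[\begin{smallmatrix}0&a\\a&0\end{smallmatrix}\right]$ and $\phi_1=(f_1,f_2)^t$, with
$af_1f_2\neq0$ and $\phi_2$ independent of $\phi_1$. For $\lambda=\{2\}$, condition (P2) says
$\ker X=\ker\phi_1$. This forces $X=\frac{a}{f_1f_2}\phi_1\phi_1^t$. Hence a $\{2\}$-point exists
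exactly when $af_1f_2>0$.
\end{example}

\begin{definition}[Moves]
For $s\in\R$ and $1\leq r\leq n$, define maps $\Flag_n\to\Flag_n$ by
\begin{align*}
\move_0^s(A,\phi)&=(A-s\phi_1\phi_1^t,\ \phi),\\
\move_r^s(A,\phi)&=\big(A,\ (\phi_1,\ldots,\phi_{r-1},\ \phi_{r+1}-s\phi_r,\ \phi_r,\
\phi_{r+2},\ldots,\phi_{n+1})\big).
\end{align*}
\end{definition}

Each move is a bijection. Both it and its inverse are polynomial in $(s,A,\phi)$.

\begin{lemma}[Adding a box]\label{lemma:growth}
Let $|\lambda|=n$ and let $r$ be addable for $\lambda$. Consider the pairs $(D,d)$ where
$D=(A,\phi)\in\Flag_n$, $\phi_1\neq0$, and $d$ is a $\lambda$-point of $D$. There is a continuous real
function $\sigma_r$ on the set of these pairs such that
\[d\text{ is a $\lambda^{+r}$-point of }\move_r^{\sigma_r(D,d)}(D).\]
If $r=0$ then $\sigma_r$ is positive.
\end{lemma}
\begin{proof}
Keep the notation of Definition~\ref{def:point}. By (P2), the rank of $X$ and the dimensions of the
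$K_j$ are constant on our set of pairs. So the $K_j$ and the pseudoinverse $X^+$ vary continuously.

\smallskip
\noindent\emph{Case 1:} ($r=0$) Since $1\notin\lambda$, the form $\phi_1$ vanishes on $\ker X$. Thus
$\phi_1=Xw$ for $w=X^+\phi_1$. Let $\kappa=w^tXw=\phi_1(w)$. It is positive because $X$ is positive
semidefinite and $Xw\neq0$. Set $\sigma_0=1/\kappa$. By the Cauchy--Schwarz inequality,
\[x^t(X-\sigma_0\phi_1\phi_1^t)x=x^tXx-\frac{(x^tXw)^2}{w^tXw}\geq0,\]
with equality exactly on $\ker X\oplus\R w$. Hence the move preserves (P1) and adds $\R w$ to $K_1$.
As $\phi_1(w)\neq0$, it does not change $K_j$ for $j\geq2$. This is (P2) for $\lambda^{+0}$.

\smallskip
\noindent\emph{Case 2:} ($r\geq1$) Since $r\in\lambda$, the form $\phi_r$ is nonzero on $K_r$, where its
kernel is $K_{r+1}$. Since $r+1\notin\lambda$, the form $\phi_{r+1}$ vanishes on $K_{r+1}$. So there is
a unique scalar $\sigma_r$ with $\phi_{r+1}=\sigma_r\phi_r$ on $K_r$, and it varies continuously. The move
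fixes $X$ and every $K_j$ with $j\neq r+1$. It replaces $K_{r+1}$ by $K_r$, which is one dimension larger.
This is (P2) for $\lambda^{+r}$.
\end{proof}

We pass between sizes using the Schur complement.

\begin{definition}[Reduction]
Let $D'=(A',\phi')\in\Flag_{n+1}$ and write
$A'=\left[\begin{smallmatrix}B&b\\b^t&\beta\end{smallmatrix}\right]$ with $\beta\in\R$. For $z>0$, define
$\red_z(D')=(B-zbb^t,\xi)\in\Flag_n$, where
\[\xi_j(x)=\phi'_j(x,-z\,b^tx)\qquad(1\leq j\leq n+1).\]
\end{definition}

\begin{lemma}\label{lemma:reduction}
Let $|\mu|=n+1$ and $z>0$. If $d$ is a $\mu$-point of $\red_z(D')$, then $(d,z^{-1}-\beta)$ is a
$\mu$-point of $D'$.
\end{lemma}
\begin{proof}
Let $X=B-zbb^t+\diag(d)$ and $X'=A'+\diag(d,z^{-1}-\beta)$. The quadratic form of $X'$ at
$(x,y)\in\R^n\times\R$ equals
\[x^tXx+z^{-1}(y+z\,b^tx)^2.\]
Hence $X'$ is positive semidefinite, and $x\mapsto(x,-z\,b^tx)$ is an isomorphism $\ker X\to\ker X'$.
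It pulls $\phi'_j$ back to $\xi_j$. So the two versions of $K_j$ have equal dimension for $j\leq n+2$.
They are zero for $j=n+2$, so the last form $\phi'_{n+2}$ plays no role.
\end{proof}

\section{Every tableau gives a semidefinite point}\label{sec:positive}

\subsection{The induction}

\begin{theorem}[Positivity]\label{thm:positive}
For each $n\geq1$ there is a nonempty open subset of $\Flag_n$ whose members have at least $g_\lambda$
distinct $\lambda$-points, for every strict partition $\lambda$ of $n$.
\end{theorem}

The inductive step rests on the next statement. It says that as the last diagonal entry of a suitable
$D'$ varies, the reduction of $D'$ runs through a long stretch of each of the $n+1$ moves.

\begin{proposition}[Bordering]\label{prop:border}
Let $U\subseteq\Flag_n$ be open and nonempty, and let $C>1$. There exist a nonempty open set
$U'\subseteq\Flag_{n+1}$, pairwise disjoint compact intervals $I_0,\ldots,I_n\subset(0,\infty)$, and
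continuous maps
\[s_r\colon I_r\to\R,\qquad E_r\colon U'\times I_r\to U\qquad(0\leq r\leq n)\]
with the following properties.
\begin{itemize}
\item[(B1)] $\red_z(D')$ is equivalent to $\move_r^{s_r(z)}(E_r(D',z))$ for all $D'\in U'$ and $z\in I_r$.
\item[(B2)] $s_0(I_0)\supseteq[1/C,C]$, and $s_r(I_r)\supseteq[-C,C]$ for $r\geq1$.
\end{itemize}
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
For $n=1$, the point $d=-A$ is a $\{1\}$-point whenever $\phi_1\neq0$.

Assume the theorem for $n$. Apply Lemma~\ref{lemma:choice} once for each strict partition $\lambda$ of
$n$. We obtain a nonempty open set $U\subseteq\Flag_n$ and continuous maps
\[d^{\lambda,j}\colon U\to\R^n\qquad(1\leq j\leq g_\lambda)\]
whose values at $D$ are distinct $\lambda$-points of $D$. We may assume $\phi_1\neq0$ throughout $U$.
For $r$ addable for $\lambda$, Lemma~\ref{lemma:growth} gives the continuous function
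\[\sigma_r^{\lambda,j}(D):=\sigma_r(D,d^{\lambda,j}(D)).\]
Shrink $U$ to a small neighborhood of one of its points, and choose $C>1$, so that
\begin{itemize}
\item[(i)] for each $\lambda$, the images $d^{\lambda,j}(U)$ are pairwise disjoint; and
\item[(ii)] $|\sigma_r^{\lambda,j}|<C$ and $\sigma_0^{\lambda,j}>1/C$ on $U$, for all the functions
just defined.
\end{itemize}

Apply Proposition~\ref{prop:border} to $U$ and $C$. Fix $D'\in U'$ and a strict partition $\mu$ of
$n+1$. Consider a triple $(\lambda,r,j)$ with $\lambda^{+r}=\mu$ and $1\leq j\leq g_\lambda$. By (ii)
and (B2), the continuous function
\[z\mapsto s_r(z)-\sigma_r^{\lambda,j}(E_r(D',z))\]
takes both signs on $I_r$. Let $z$ be one of its zeros, and set $d=d^{\lambda,j}(E_r(D',z))$. By
Lemma~\ref{lemma:growth} and (B1), $d$ is a $\mu$-point of $\red_z(D')$. By
Lemma~\ref{lemma:reduction}, $(d,z^{-1}-\beta)$ is a $\mu$-point of $D'$.

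Triples with different $r$ give different $z$, since the intervals $I_r$ are disjoint. Distinct triples
with the same $r$ have the same $\lambda$, so they give different $d$ by (i). By
\eqref{eqn:recursion}, we have found $g_\mu$ distinct $\mu$-points of $D'$.
\end{proof}

\begin{example}
Each point constructed above has a history, namely the list of intervals $I_r$ used as the size
increases. That list records the diagonals of the entries $2,3,\ldots,n$ in a standard shifted tableau.
The two tableaux in \eqref{eqn:twotableaux} have histories
\[(I_1,I_2,I_0,I_1,I_0)\quad\text{and}\quad(I_1,I_0,I_2,I_1,I_0).\]
The corank goes up precisely at the steps that use $I_0$.
\end{example}

\subsection{Proof of Proposition~\ref{prop:border}}
Fix $D=(A,\phi)\in U$ and set $\phi_{n+2}=0$. Choose $0<\tau<1/2$ so small that $(n+2)\tau<1/C$ and the
compact set
\[T=\{\move_0^z(D):0\leq z\leq(n+2)\tau\}\]
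lies in $U$. Let $M$ be a large real number, to be fixed later. Define $D'_M=(A',\phi')\in\Flag_{n+1}$ by
\begin{equation}\label{eqn:border}
A'=\begin{bmatrix}A&\phi_1\\ \phi_1^t&0\end{bmatrix},\qquad
\phi'_j(x,y)=\phi_{j+1}(x)+M^j\big(y+j\tau\,\phi_1(x)\big)
\end{equation}
for $1\leq j\leq n+1$, and $\phi'_{n+2}=0$. Put
\[a_0=1,\qquad a_j=a_j(z)=M^j(z-j\tau)\quad(1\leq j\leq n+1).\]
Then $\red_z(D'_M)=(A-z\phi_1\phi_1^t,\xi)$, where
\begin{equation}\label{eqn:xi}
\xi_j=\phi_{j+1}-a_j\phi_1 .
\end{equation}
With the convention $\xi_0=0$, formula \eqref{eqn:xi} also holds for $j=0$.

Our intervals and functions are
\begin{align*}
I_0&=[1/C,\,C], & s_0(z)&=z,\\
I_r&=[r\tau-C/M,\ r\tau+C/M], & s_r(z)&=a_r/a_{r-1}\qquad(1\leq r\leq n).
\end{align*}
Assume $C/M<\tau/2$. Then the intervals are disjoint subsets of $(0,\infty)$. Moreover,
\begin{equation}\label{eqn:away}
|z-j\tau|\geq\tau/2\qquad\text{for $z\in I_r$ and $1\leq j\leq n+1$ with $j\neq r$.}
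\end{equation}
We have $s_1(z)=M(z-\tau)$. For $r\geq2$,
\[s_r(z)=\frac{M(z-r\tau)}{z-(r-1)\tau},\]
and on $I_r$ the denominator lies between $\tau/2$ and $1$. Evaluating at the endpoints gives (B2). We
also see that $s_r$ is bounded on $I_r$, independently of $M$.

Next we define the equivalences in (B1). Let $z\in I_r$ and let $\xi=(\xi_1,\ldots,\xi_{n+1})$ be any
list of forms, with $\xi_0=0$. Define a list $\chi$ by
\begin{equation}\label{eqn:chi1}
\chi_j=\xi_{j-1}-\frac{a_{j-1}}{a_j}\,\xi_j,
\end{equation}
except that when $r\geq1$, the entries in positions $r$ and $r+1$ are
\begin{equation}\label{eqn:chi2}
\chi_r=\xi_r-\frac{a_r}{a_{r-1}}\,\xi_{r-1},\qquad
\chi_{r+1}=\xi_{r-1}-\frac{a_{r-1}}{a_{r+1}}\,\xi_{r+1}.
\end{equation}
By \eqref{eqn:away}, no denominator vanishes, and the coefficient of $\xi_j$ in $\chi_j$ is nonzero.
Hence $L_{r,z}(B,\xi):=(B,\chi)$ is equivalent to $(B,\xi)$. For any $D'\in\Flag_{n+1}$, set
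\[E_r(D',z)=\big(\move_r^{s_r(z)}\big)^{-1}\big(L_{r,z}(\red_z(D'))\big).\]
This is continuous in $(D',z)$, and (B1) holds by construction. It remains to make $E_r$ take its
values in $U$.

\begin{claim}\label{claim:inU}
If $M$ is large enough, then $E_r(D'_M,z)\in U$ for all $0\leq r\leq n$ and $z\in I_r$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:inU}]
Substitute \eqref{eqn:xi} into \eqref{eqn:chi1} and \eqref{eqn:chi2}. The multiples of $\phi_1$ coming
from the second term of \eqref{eqn:xi} cancel, leaving, respectively,
\[\chi_j=\phi_j-\frac{a_{j-1}}{a_j}\phi_{j+1},\qquad
\chi_r=\phi_{r+1}-s_r(z)\phi_r,\qquad
\chi_{r+1}=\phi_r-\frac{a_{r-1}}{a_{r+1}}\phi_{r+2}.\]
By \eqref{eqn:away}, the two displayed fractions are $O(1/M)$, uniformly for $z\in I_r$. Therefore
\[L_{r,z}(\red_z(D'_M))=
\begin{cases}
\move_0^{s_0(z)}(D)+O(1/M)&\text{if } r=0,\\
\move_r^{s_r(z)}(\move_0^z(D))+O(1/M)&\text{if } r\geq1.
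\end{cases}\]
The inverse moves are polynomial and the $s_r$ are bounded. So $E_0(D'_M,z)=D+O(1/M)$, and
$E_r(D'_M,z)=\move_0^z(D)+O(1/M)$ for $r\geq1$. In both cases the main term lies in the compact subset
$T$ of the open set $U$.
\end{proof}

Fix $M$ as in Claim~\ref{claim:inU}. The intervals $I_r$ are compact and $U$ is open. Hence $D'_M$ has
an open neighborhood $U'$ such that $E_r(U'\times I_r)\subseteq U$ for every $r$. \qed

\section{The number of proper solutions}\label{sec:proper}

In this section, $(p,m)$ is as in \eqref{eqn:ledermann}. A \emph{completion} of
$a\in\C^{\binom{p}{2}}$ is a symmetric $p\times p$ matrix of rank at most $m$ whose off-diagonal entries
are given by $a$. If $a$ is the off-diagonal part of $\Sigma$, then solutions of \eqref{eqn:model}
correspond to completions $\Gamma$ of $a$. Proper solutions correspond to real positive semidefinite
completions with $\Gamma_{ii}<\Sigma_{ii}$ for all $i$.

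\subsection{Generic completions}
Let $X$ be symmetric of rank exactly $m$. Let $K$ be a $p\times c$ matrix whose columns are a basis of
$\ker X$, and denote its rows by $k_1^t,\ldots,k_p^t$.

\begin{definition}\label{def:general}
We call $X$ \emph{general} if
\begin{itemize}
\item[(G1)] $k_1k_1^t,\ldots,k_pk_p^t$ form a basis of the symmetric $c\times c$ matrices, and
\item[(G2)] the unique symmetric $Q$ with $k_1^tQk_1=1$ and $k_i^tQk_i=0$ for $i>1$ is invertible.
\end{itemize}
\end{definition}
Neither condition depends on the choice of $K$.

\begin{proposition}\label{prop:upper}
Every $a$ outside a proper algebraic subset of $\C^{\binom{p}{2}}$ has at most $g_c$ completions, and
all of them are general.
\end{proposition}
\begin{proof}
The symmetric matrices of rank at most $m$ form an irreducible variety of codimension
$\binom{c+1}{2}=p$, hence of dimension $\binom{p}{2}$. The general matrices are a Zariski open subset of
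it. This subset is nonempty. Indeed, the vectors $k$ on a nondegenerate quadric cone in $\C^c$ satisfy
no other quadratic equation, so their matrices $kk^t$ span a hyperplane. Choose $k_2,\ldots,k_p$ on the
cone to give a basis of that hyperplane, and choose $k_1$ off the cone. Any $c$-plane in $\C^p$ is the
kernel of a symmetric matrix.

By comparing dimensions, a generic $a$ has finitely many completions, all general. Fix such an $a$, and
let $A$ be a symmetric matrix with off-diagonal part $a$.

Let $LG$ be the Grassmannian of Lagrangian subspaces of $\C^p\oplus\C^p$, with its standard symplectic
form. This space is an orthogonal sum of $p$ coordinate symplectic planes. Choosing a line in each
plane defines a subvariety $Y\cong(\mathbb{P}^1)^p$ of $LG$. The graph of $-\diag(d)$ lies in $Y$, and
these graphs form an open subset of $Y$. That graph meets the graph $L_A$ of $A$ in a copy of
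$\ker(A+\diag(d))$. Hence the completions of $a$ give isolated points of $Y\cap\Omega$, where
\[\Omega=\{L\in LG:\dim(L\cap L_A)\geq c\}\]
is the Schubert variety indexed by $\delta_c$. Its codimension is $p$. Since $LG$ is homogeneous, the
number of isolated points is at most $\int_Y[\Omega]$; see \cite[Section~12.2]{Fulton}.

By a theorem of P.~Pragacz \cite[Section~6]{Pragacz}, there is a ring homomorphism from the ring of
Schur $Q$-functions to $H^*(LG)$ that sends $Q_\lambda$ to the Schubert class indexed by $\lambda$. It
sends the one-row function $Q_k$ to the $k$th Chern class of the dual tautological bundle. On $Y$, that
bundle has total Chern class
\[\prod_{i=1}^p(1+h_i)=e^h,\qquad h=h_1+\cdots+h_p,\]
where $h_i$ is the point class of the $i$th factor, so $h_i^2=0$. In terms of power sums $\mathsf{p}_k$,
\[\sum_{k\geq0}Q_k=\exp\Big(2\sum_{k\text{ odd}}\mathsf{p}_k/k\Big)\]
by \cite[Section~III.8]{Macdonald}. Thus, with rational coefficients, restriction to $Y$ sends
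$\mathsf{p}_1\mapsto h/2$ and $\mathsf{p}_3,\mathsf{p}_5,\ldots\mapsto0$. By the tableau formula for
$Q$-functions in the same reference, the coefficient of $x_1\cdots x_p$ in $Q_{\delta_c}$ is $2^pg_c$.
So the coefficient of $\mathsf{p}_1^p$ is $2^pg_c/p!$. Therefore
\[\int_Y[\Omega]=\frac{g_c}{p!}\int_Yh^p=g_c.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:allpositive}
There are a nonempty open set $V\subseteq\R^{\binom{p}{2}}$ and continuous matrix-valued maps
$X^1,\ldots,X^{g_c}$ on $V$ such that, for every $a\in V$:
\begin{itemize}
\item[(I)] the complex completions of $a$ are exactly $X^1(a),\ldots,X^{g_c}(a)$;
\item[(II)] each $X^j(a)$ is real, positive semidefinite and general; and
\item[(III)] $X^1(a)_{11}<X^2(a)_{11}<\cdots<X^{g_c}(a)_{11}$.
\end{itemize}
\end{proposition}
\begin{proof}
A $\delta_c$-point of $(A,\phi)\in\Flag_p$ gives a positive semidefinite completion of the off-diagonal
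part of $A$. By Theorem~\ref{thm:positive} and Lemma~\ref{lemma:choice}, there are $C^1$ maps
$X^1,\ldots,X^{g_c}$ on a nonempty open set $V$ whose values are distinct positive semidefinite
completions. Remove from $V$ the algebraic subset of Proposition~\ref{prop:upper}. Then (I) and (II)
hold.

For (III), let $K$ and $Q$ be attached to $X^j(a)$ as in Definition~\ref{def:general}, and set
$W^j=KQK^t$. The diagonal of $W^j$ is $(1,0,\ldots,0)$. By (G2), its column space is $\ker X^j(a)$. Since
$X^j$ has constant rank, its derivative $\dot X^j$ in any direction $\dot a$ satisfies $K^t\dot X^jK=0$.
Hence $\tr(W^j\dot X^j)=0$, which says
\begin{equation}\label{eqn:gradient}
\dot X^j_{11}=-2\sum_{u<v}W^j_{uv}\,\dot a_{uv}.
\end{equation}

Suppose $i\neq j$ and $X^i_{11}=X^j_{11}$ on a nonempty open subset of $V$. There,
\eqref{eqn:gradient} gives $W^i=W^j$, so $\ker X^i=\ker X^j$. Thus the diagonal matrix $X^i-X^j$
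annihilates $K$. By (G1), $K$ has no zero row. So $X^i=X^j$, a contradiction.

Therefore the $(1,1)$-entries are pairwise distinct at some point of $V$. Shrink $V$ around that point
and renumber the maps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proper}}
Part (II) follows from Proposition~\ref{prop:upper}. The case $k=0$ of (I) is Example~\ref{exa:none}.

Let $1\leq k\leq g_c$. Consider the real symmetric matrices $\Sigma$ whose off-diagonal part $a$ lies in
$V$, and which satisfy
\begin{align*}
\Sigma_{ii}&>X^j(a)_{ii}&&\text{for $i\geq2$ and all $j$,}\\
\Sigma_{11}&>X^j(a)_{11}&&\text{for $j\leq k$,}\\
\Sigma_{11}&<X^j(a)_{11}&&\text{for $j>k$.}
\end{align*}
This set is open, and it is nonempty by Proposition~\ref{prop:allpositive}(III). Each member is
$X^1(a)$ plus a positive diagonal matrix, so it is positive definite. By
Proposition~\ref{prop:allpositive}(I) and (II), its proper solutions are those with
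$\Gamma\in\{X^1(a),\ldots,X^k(a)\}$. \qed

\section{The number of modes}\label{sec:modes}

We return to arbitrary $1\leq m<p$.

\subsection{The profile likelihood}
Fix a positive definite $S$. For $\psi\in\R^p_{>0}$ and $\Psi=\diag(\psi)$, let
$\theta_1\geq\cdots\geq\theta_p>0$ be the eigenvalues of $\widetilde S=\Psi^{-1/2}S\Psi^{-1/2}$. Define
\[F(\psi)=\sum_{k>m}(\theta_k-\log\theta_k).\]
This function is real analytic wherever $\theta_m>\theta_{m+1}$. The passage from $\ell_S$ to $F$ is
classical; see K.~J\"oreskog \cite{Joreskog}. We need the following local form of it.

\begin{lemma}\label{lemma:profile}
If $(\diag(\psi),\Gamma)$ is a mode of $\ell_S$, then $\theta_m>\theta_{m+1}$ at $\psi$, and $\psi$ is a
strict local minimum of $F$. Moreover, $\psi$ determines $\Gamma$.
\end{lemma}
\begin{proof}
If $\rank\Gamma<m$, we could transfer a small amount from $\Psi_{11}$ to $\Gamma_{11}$. This stays in
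$\Theta_{p,m}$ and does not change $\ell_S$. So $\rank\Gamma=m$. Write
\begin{equation}\label{eqn:Gamma}
\Psi^{-1/2}\Gamma\Psi^{-1/2}=\sum_{k=1}^m(\gamma_k-1)w_kw_k^t
\end{equation}
with orthonormal $w_k$ and $\gamma_1\geq\cdots\geq\gamma_m>1$. Then
\begin{equation}\label{eqn:ellgamma}
-\ell_S=\log\det\Psi+\tr\widetilde S+
\sum_{k=1}^m\left(\log\gamma_k-(1-\gamma_k^{-1})\,w_k^t\widetilde Sw_k\right).
\end{equation}
With $\Sigma=\Psi+\Gamma$, stationarity in $\Gamma$ says $\Sigma^{-1}(\Sigma-S)\Sigma^{-1}\Gamma=0$.
Equivalently, $\widetilde Sw_k=\gamma_kw_k$ for all $k$.

Suppose $\widetilde S$ had an eigenvector orthogonal to all the $w_k$, with eigenvalue at least
$\gamma_m$. Rotating $w_m$ towards it would not increase \eqref{eqn:ellgamma}, contradicting strictness.
Hence $\gamma_k=\theta_k$ for $k\leq m$, and $\theta_m>\max(1,\theta_{m+1})$.

So $\Gamma$ is given by \eqref{eqn:Gamma}, using the top $m$ eigenvalues and eigenvectors of
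$\widetilde S$. The same formula defines a continuous map $\psi'\mapsto\Gamma(\psi')$ near $\psi$. By
\eqref{eqn:ellgamma},
\[-\ell_S(\diag(\psi'),\Gamma(\psi'))=\log\det S+m+F(\psi').\]
Thus $\psi$ is a strict local minimum of $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modes}}
(I): Take any $N$ distinct modes of $\ell_S$. By Lemma~\ref{lemma:profile}, there are $N$ disjoint closed
balls in $\R^p_{>0}$ on which $\theta_m>\theta_{m+1}$, such that $F$ is larger on the boundary of each
ball than at its center. For all small $\epsilon\in\R^p$, the function $F(\psi)-\epsilon^t\psi$ has an
interior minimum in each ball. So each ball contains a solution of
\begin{equation}\label{eqn:perturbed}
\nabla F(\psi)=\epsilon.
\end{equation}

The $\psi$ for which $\widetilde S$ has a repeated eigenvalue lie in a proper algebraic subset. Indeed,
the eigenvalues are distinct when the ratios $\psi_{i+1}/\psi_i$ are all large. The image under
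$\nabla F$ of the part of this subset in our balls has measure zero. By Sard's theorem, we can
therefore fix $\epsilon$ so that at our $N$ solutions of \eqref{eqn:perturbed}, the Hessian of $F$ is
invertible and the $\theta_k$ are distinct.

Let $\mathcal{K}$ be whichever of $\{1,\ldots,m\}$ and $\{m+1,\ldots,p\}$ has $q$ elements, choosing
either in case of a tie. For $k\in\mathcal{K}$, choose $u_k=(u_{k1},\ldots,u_{kp})^t$ with
\begin{equation}\label{eqn:eigen}
Su_k=\theta_k\Psi u_k,\qquad u_k^t\Psi u_k=1.
\end{equation}
Then $\partial\theta_k/\partial\psi_i=-\theta_ku_{ki}^2$. If $\mathcal{K}=\{m+1,\ldots,p\}$, equation
\eqref{eqn:perturbed} becomes
\begin{equation}\label{eqn:crit1}
\sum_{k\in\mathcal{K}}(1-\theta_k)u_{ki}^2=\epsilon_i\qquad(1\leq i\leq p).
\end{equation}
Otherwise, use
$\sum_{k=1}^p(\theta_k-\log\theta_k)=\sum_i(S_{ii}/\psi_i+\log\psi_i)-\log\det S$ to write it as
\begin{equation}\label{eqn:crit2}
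\psi_i-S_{ii}-\psi_i^2\sum_{k\in\mathcal{K}}(1-\theta_k)u_{ki}^2=\epsilon_i\psi_i^2\qquad(1\leq i\leq p).
\end{equation}

Now \eqref{eqn:eigen}, together with \eqref{eqn:crit1} or \eqref{eqn:crit2}, is a system of $pq+q+p$
polynomial equations in the same number of unknowns $u_{ki},\theta_k,\psi_i$. Our $N$ solutions are
isolated among its complex solutions. This is because the eigenvalues are simple, so
\eqref{eqn:eigen} locally determines $\theta_k$ and $u_k$ as holomorphic functions of $\psi$. What
remains is \eqref{eqn:perturbed}, whose Jacobian is invertible.

Apply the multihomogeneous B\'ezout bound for isolated solutions \cite{MS}. Put all the $u_{ki}$ in one
group of variables, and put each $\psi_i$ and each $\theta_k$ in a group of its own. Then $N$ is at most
the coefficient of $U^{pq}\prod_iP_i\prod_kT_k$ in
\[\prod_{i,k}(U+P_i+T_k)\ \prod_k\Big(2U+\sum_iP_i\Big)\ \prod_i\Big(2U+2P_i+\sum_kT_k\Big).\]
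Summed over all factors, the coefficients of a given $P_i$ total $2q+2$, and those of a given $T_k$
total $2p$. The factors that contribute $U$ give a product of at most $2^{p+q}$. Hence
\[N\leq2^{p+q}(2q+2)^p(2p)^q=(4q+4)^p(4p)^q.\]

\smallskip
(II): As a function of $\Sigma=\Psi+\Gamma$, the right side of \eqref{eqn:likelihood} has a unique
maximum at $\Sigma=S$, with negative definite Hessian. On the Ledermann bound, take $S$ in the open set
of Theorem~\ref{thm:proper}(I) with $k=g_c$. Then $\ell_S$ has exactly $g_c$ global maxima, and each is a
mode.

Now suppose $p\geq m+3c$. Write $m=\binom{c}{2}+f$, where $0\leq f<c$. Let $S_0$ be a matrix of size
$\binom{c+1}{2}$ with $g_c$ proper solutions, as constructed in Section~\ref{sec:proper}. Let $S_1$ be
the analogous $3\times3$ matrix, which has one proper solution. All these solutions are general. Set
\[S=S_0\oplus S_1^{\oplus f}\oplus\mathrm{Id}.\]
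There is room to do so, since $\binom{c+1}{2}+3f=m+c+2f\leq p$. Taking direct sums of solutions, with
$\Gamma=0$ on the last block, gives $g_c$ proper solutions $(\Psi,\Gamma)$ for $S$, each of rank $m$.

Near each of these, $\Theta_{p,m}$ is a manifold. Let the columns of $K$ be a basis of $\ker\Gamma$
adapted to the blocks, and let $k_i^t$ be the rows of $K$. A tangent vector $(\dot\Psi,\dot\Gamma)$
satisfies $K^t\dot\Gamma K=0$. If also $\dot\Psi+\dot\Gamma=0$, then $\sum_i\dot\Psi_{ii}k_ik_i^t=0$.
The matrices $k_ik_i^t$ are linearly independent: this is (G1) in the blocks $S_0$ and $S_1$, and it is
clear in the last block. So $\dot\Psi=\dot\Gamma=0$.

Thus $(\Psi,\Gamma)\mapsto\Psi+\Gamma$ is an immersion at our $g_c$ points, and $\ell_S$ has a
nondegenerate maximum at each. By the implicit function theorem, these modes persist for all nearby $S$.

\smallskip
(III): Let $n=\binom{c+1}{2}$. By \eqref{eqn:thrall}, $n!/g_c$ is a product of $n$ positive integers less
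than $2c$. Since $n!\geq(n/e)^n$,
\[g_c\geq\left(\frac{n}{2ec}\right)^n=\left(\frac{c+1}{4e}\right)^n.\]
On the Ledermann bound, $n=p$ and $q\leq c\leq\sqrt{2p}\leq c+1$. So both (I) and (II) give bounds of
the form $p^{p/2}e^{O(p)}$.

If $m=\lfloor\alpha p\rfloor$, then $p\geq m+3c$ for large $p$. Also $n>m$ and $c+1>\sqrt{2m}$.
Therefore
\[\frac{\alpha}{2}\,p\log p-O(p)\ \leq\ \log N(p,m)\ \leq\ \frac{3}{2}\,p\log p+O(p).\]
This completes the proof. \qed

\begin{remark}
In the examples on the Ledermann bound, all $g_c$ modes fit the data exactly. They do so throughout an
open set of covariance matrices. If the true covariance lies in that set, then almost surely every
large enough sample has $g_c$ distinct maximum likelihood estimates. For $21$ variables and $15$
factors, this number is $33592$.
\end{remark}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:proper} says which numbers of proper solutions have positive probability, under any
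positive density on covariance matrices. It does not say how large those probabilities are. The
matrices \eqref{eqn:border} have entries on widely separated scales, and we have no useful estimate for
the size of the resulting open sets.

\begin{problem}
Choose $(\Psi,\Gamma)$ at random on the Ledermann bound, with $\Gamma$ a Wishart matrix of rank $m$. How
many proper solutions does $\Psi+\Gamma$ typically have?
\end{problem}

Theorem~\ref{thm:modes} determines $\log N(p,m)$ asymptotically on the Ledermann bound. When $m$ is
proportional to $p$, it does so only up to a constant factor. For fixed $m$, part (I) gives an
exponential upper bound, and we have no matching lower bound.

\begin{problem}
Does $N(p,1)$ grow exponentially in $p$? For $m=\lfloor\alpha p\rfloor$, does
$\log N(p,m)/(p\log p)$ converge, and to what?
\end{problem}

\end{document}
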